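\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\MA}{\mathsf{A}}
\newcommand{\MU}{\mathsf{U}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\inner}[1]{\langle{#1}\rangle}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\length}[1]{\lVert{#1}\rVert}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
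\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Coefficients of Branching Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching proof shows that a convex set $K \subseteq \R^n$ has no integer
point by splitting it along integer disjunctions until every piece is empty.
Dadush and Tiwari (CCC 2020) proved that if $K$ is compact and lies in the
$\ell_1$ ball of radius $R$, then any such proof can be recompiled into one that
is $O(n)$ times longer and has coefficients of size $(nR)^{O(n^2)}$.

We give a short, self-contained proof of their theorem. Each disjunction is
replaced by a smallest one that agrees with it on a grid of mesh $1/(2n^3)$. The
new leaves then avoid the grid, so they are flat and can be refuted without
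reference to the original proof. The argument also lowers the coefficient bound
to $(nR)^{O(n)}$, which answers a question of Dadush and Tiwari. A simple
example shows that the factor $O(n)$ in the length cannot be improved.
\end{abstract}

\section{Introduction}

An integer programming solver that reports infeasibility or optimality has
implicitly proved that some convex set contains no integer point. The
unsatisfiability of a SAT formula is a statement of the same kind, about a
polytope in $[0,1]^n$. The cost of checking such a proof depends both on the
number of its steps and on the size of the numbers it uses. This paper concerns
the relation between these two quantities for proofs by branching.

\subsection{Branching Proofs}

For $\va \in \Z^n$ and $b \in \Z$, each integer point satisfies $\va\vx \leq b$
or $\va\vx \geq b+1$. A \emph{branching proof} for $K \subseteq \R^n$ is a binary
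tree $\CT$ that splits $K$ along one such disjunction at each internal node, in
such a way that nothing of $K$ remains at any leaf. Its \emph{length} $|\CT|$ is
the number of nodes, and its \emph{bit-size} $\inner{\CT}$ is the number of bits
in its description. Since $\va$ and $b$ are unrestricted, a short proof may have
arbitrarily large bit-size.

\subsection{Complexity of Branching Proofs}

Branching on general disjunctions underlies Lenstra's algorithm for integer
programming in fixed dimension~\cite{Len83}. Beame et al~\cite{BFI18} studied it
as a proof system for SAT, called \emph{stabbing planes}, and asked whether large
coefficients can be eliminated at polynomial cost. For cutting planes, this had
been shown by Cook, Coullard and Tur\'an~\cite{CCT87}.

Dadush and Tiwari~\cite[Theorem 1.1]{DT20} gave a positive answer for every
compact convex set $K$ in the $\ell_1$ ball $R\B_1^n$, $R \in \N$. They turn any
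branching proof $\CT$ for $K$ into one of length $O(n|\CT|)$ and bit-size
$O(n^3\log_2(2nR)|\CT|)$, whose coefficients are at most $(10nR)^{(n+2)^2}$ in
absolute value. They also asked whether the exponent can be made linear in $n$.

Their proof, the only earlier one we know of, first rounds the disjunctions and
then repairs the leaves. The rounding attaches to each disjunction a sequence of
Diophantine approximations, with right hand sides and error levels that must
serve both of its sides. The repair tracks these sequences along the path to a
leaf, and uses generalized Farkas certificates to decide which one supplies the
next cut.

\subsection{Our Contributions}

We keep the plan of rounding and repairing, but make the two steps independent
of each other. Neither step then needs approximation sequences, error levels or
Farkas certificates.

\subparagraph*{Bit-size of Branching Proofs} We prove the recompilation theorem
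in the following form.

\begin{theorem}
\label{thm:main}
Let $n,R \in \N$, and let $\CT$ be a branching proof for a compact convex set
$K \subseteq R\B_1^n$. Then $K$ has a branching proof $\CT'$ with
$|\CT'| \leq (4n+5)|\CT|$ in which every edge inequality $\va\vx \leq b$
satisfies
\[
\max\set{\length{\va}_\infty, |b|} \leq (8n^3R)^{n+2}.
\]
Its bit-size is $\inner{\CT'} = O(n^3\log_2(2nR)|\CT|)$.
\end{theorem}

Since $8n^3R \leq (10nR)^3 \leq (10nR)^{n+2}$ for all $n,R \geq 1$, this contains
the theorem of~\cite{DT20}, including its explicit coefficient bound. It also
gives the linear exponent asked for there.

\subparagraph*{Sketch of Theorem~\ref{thm:main}} Rounding cannot keep the leaves
empty, so we preserve a weaker property. Let $q = 2n^3$. A disjunction divides
the points of $\frac1q\Z^n$ in $R\B_1^n$ into three classes: those on its left
side, those on its right side, and those it discards. We replace each disjunction
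by a smallest one with the same three classes. After this, no leaf contains a
point of $\frac1q\Z^n$, and this is the only information passed to the second
step.

By the flatness theorem, a convex set that avoids $\frac1q\Z^n$ has width at most
$1/2$ in some integer direction. Two disjunctions in that direction leave a
single slice of the set. The slice again avoids $\frac1q\Z^n$, so we repeat until
the dimension runs out.

In both steps, the coefficients are bounded by a minimal counterexample. By
Dirichlet's theorem, a long integer vector $\vy$ splits into two shorter ones,
$\vg$ and $\vy-\vg$, with $\vg$ almost parallel to $\vy$. One of the two can
always take the place of $\vy$.

\subparagraph*{Origins of the Ingredients} The two-step plan, and the repair of a
leaf by pairs of cuts that lower its dimension, are due to~\cite{DT20}.
Preserving the signs of a linear form on a finite grid by Diophantine
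approximation is the idea of Frank and Tardos~\cite{FT87}. Existence bounds with
linear exponent are well known for that problem~\cite{MTT61,EHK23,Lev25}, and
Lemma~\ref{lem:round} is a variant of them for disjunctions. Up to constants, it
also follows from the standard bounds on solutions of integer
programs~\cite[Chapter 17]{Sch86}. Recursing on slices in a flat direction comes
from~\cite{Len83}, and was used to construct proofs in~\cite{CCT87}. Our
contribution is the observation that agreement on a grid of polynomial fineness
is enough to link the two steps.

We use the flatness theorem only in a weak form, which we prove. The only
substantial fact quoted without proof is Minkowski's convex body theorem.

\subparagraph*{The Increase in Length} A planar example in~\cite{DT20} shows that
recompilation must sometimes lengthen a proof. The following extension shows that
a factor $\Omega(n)$ is needed, whatever bound in terms of $n$ and $R$ is imposed
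on the coefficients. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:tight}
For all $n,B \in \N$, some polytope $K \subseteq \B_1^n$ has a branching proof of
length $3$, but none of length less than $2n+1$ whose normals lie in $[-B,B]^n$.
\end{proposition}

\begin{proof}
Only finitely many proper subspaces $W$ of $\R^n$ are spanned by subsets of
$\Z^n \cap [-B,B]^n$. For each of them, fix $\vu_W$ orthogonal to $W$ with
$\length{\vu_W}_1 = 1$. Choose $\va \in \Z^n$ with $|\va\vu_W| \geq 1$ for all
$W$, and let $K = \set{\vx \in \B_1^n : \va\vx = 1/2}$. The disjunction
$\va\vx \leq 0$ or $\va\vx \geq 1$ is a proof of length $3$.

In a proof with normals in $[-B,B]^n$, consider the path from the root to a leaf
whose inequalities hold at the origin. If it has fewer than $n$ internal nodes,
their normals span one of the subspaces $W$. Then the point
$\vu_W/(2\va\vu_W) \in K$ satisfies the same inequalities, and the leaf is not
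empty. Hence the tree has at least $n$ internal nodes, and so at least $2n+1$
nodes.
\end{proof}

\subsection{Conclusions}

Our argument proves existence only, and we have not tried to compute $\CT'$
efficiently. The coefficients it gives are still exponential in $n$. They are
thus outside the quasi-polynomial range in which Fleming et al~\cite{FGI21}
simulate stabbing planes by cutting planes. Like the argument of~\cite{DT20},
ours need not turn a cutting plane proof into a cutting plane proof, since an
empty side of a disjunction may become non-empty after rounding.

\subsection{Organization}

Section~\ref{sec:prelims} gives the definitions and proves the forms of
Dirichlet's theorem and the flatness theorem that we need.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelims}

\subparagraph*{Basic Notation} We write $\N = \set{1,2,\dots}$, $\va\vx$ for the
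inner product, $\ve_n$ for the last standard basis vector, and $\B_1^n$ for the
closed unit $\ell_1$ ball. An integer vector is \emph{primitive} if its entries
have greatest common divisor $1$. A set is \emph{integer free} if it is disjoint
from $\Z^n$. The dimension of a convex set is that of its affine hull, with
$\dim\emptyset = -1$.

\subsection{Branching Proofs}

\begin{definition}[Branching Proof]
Let $\CT$ be a finite rooted tree in which each internal node has two children
and is labeled with a \emph{disjunction} $(\va,b) \in \Z^n \times \Z$. The left
edge below such a node carries the inequality $\va\vx \leq b$, and the right edge
carries $-\va\vx \leq -b-1$. For $K \subseteq \R^n$ and a node $v$, the
\emph{relaxation} $K_v$ consists of the points of $K$ that satisfy all
inequalities on the path from the root to $v$. We call $\CT$ a \emph{branching
proof} for $K$ if $K_v = \emptyset$ at every leaf $v$.

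The number of nodes is $|\CT|$. The bit-size $\inner{\CT}$ is the number of nodes
and edges plus the total length of their labels, an integer $z$ taking
$O(\log(2+|z|))$ bits.
\end{definition}

\subsection{Simultaneous Diophantine Approximation}

The next lemma is Dirichlet's theorem (see~\cite{Sch80}), phrased as a way to
shorten an integer vector.

\begin{lemma}
\label{lem:dirichlet}
Let $m \geq 1$ and $N \geq 2$ be integers, and let $\vy \in \Z^m$ satisfy
$\length{\vy}_\infty \geq N^{m+1}$. Then there are $\vg \in \Z^m$ and
$t \in (0,1/N]$ such that
\[
\length{\vg - t\vy}_\infty < 1/N, \qquad
\length{\vg}_\infty < \length{\vy}_\infty, \qquad
\length{\vy-\vg}_\infty < \length{\vy}_\infty .
\]
\end{lemma}

\begin{proof}
Put $Y = \length{\vy}_\infty$, and divide $[0,1)^m$ into $N^m$ half-open cubes of
side $1/N$. Two of the points $j\vy/Y$, $j = 0,\dots,N^m$, lie in the same cube
modulo $\Z^m$. Subtracting them gives an integer $1 \leq l \leq N^m$ and
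$\vg \in \Z^m$ with $\length{\vg - l\vy/Y}_\infty < 1/N$. Set
$t = l/Y \leq 1/N$. By the triangle inequality,
$\length{\vg}_\infty < l + 1/N < Y$ and
$\length{\vy-\vg}_\infty < (Y-l) + 1/N < Y$.
\end{proof}

\subsection{Flat Directions}

\begin{definition}[Width, Fixed Directions]
Let $C \subseteq \R^n$ be non-empty and compact. The \emph{width} of $C$ in
direction $\vc \in \R^n$ is
$w_C(\vc) = \max_{\vx \in C}\vc\vx - \min_{\vx \in C}\vc\vx$, which is a seminorm
in $\vc$. The \emph{fixed directions} of $C$ form the additive group
\[
\Gamma(C) = \set{\vc \in \Z^n : \text{there is } \beta \in \Z \text{ such that }
\vc\vx = \beta \text{ for all } \vx \in C}.
\]
\end{definition}

A \emph{unimodular change of coordinates} is an affine bijection of $\R^n$ that
maps $\Z^n$ onto itself. It induces a bijection of the integer directions that
preserves widths and fixed directions. Every primitive vector is the last column
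of some unimodular matrix, and the last row of another.

The following is a weak form of Khinchine's flatness theorem~\cite{Khi48}. Kannan
and Lov\'asz~\cite{KL88} proved it with $O(n^2)$ in place of $n^3$. For
completeness we include a proof, by the standard method of projecting along a
short lattice vector. We use Minkowski's theorem in this form
(see~\cite{Sch80}): for an invertible real $n \times n$ matrix $\MA$, some
$\vz \in \Z^n \setminus \set{0}$ satisfies
$\length{\MA\vz}_\infty \leq |\det\MA|^{1/n}$.

\begin{theorem}[Flatness]
\label{thm:flat}
If $C \subseteq \R^n$ is non-empty, compact, convex and integer free, then
$w_C(\vc) \leq n^3$ for some $\vc \in \Z^n \setminus \set{0}$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Adding a small ball to $C$
keeps it integer free, so we may assume that $C$ is full-dimensional. Among the
$n \times n$ matrices with columns in $C-C$, let $\MU$ maximize $|\det\MU|$, and
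put $\delta = |\det\MU|^{1/n} > 0$. Then
\[
\MU\B_1^n \subseteq C-C \subseteq \MU[-1,1]^n,
\]
the first inclusion by symmetry and convexity, and the second by Cramer's rule.
Minkowski's theorem for $\MU^\Tr$ and $\MU^{-1}$ gives non-zero
$\vc,\vv \in \Z^n$, which we may take primitive, with
\[
w_C(\vc) \leq \length{\MU^\Tr\vc}_1 \leq n\delta
\qquad\text{and}\qquad \length{\MU^{-1}\vv}_1 \leq n/\delta .
\]
If $\delta \leq n^2$, we are done. Otherwise $n\vv \in \MU\B_1^n$, so
$n\vv = \vy-\vx$ with $\vx,\vy \in C$. After a unimodular change of coordinates,
$\vv = \ve_n$. For each $\vp$ in $C' := (1-\frac1n)C + \frac1n\vx$, both $\vp$
and $\vp+\ve_n$ lie in $C$. The segment between them is thus integer free, so
$(p_1,\dots,p_{n-1}) \notin \Z^{n-1}$. Applying the induction hypothesis to the
projection of $C'$ onto the first $n-1$ coordinates gives a non-zero
$\vc' \in \Z^{n-1}$ with $(1-\frac1n)\,w_C((\vc',0)) \leq (n-1)^3$. Hence
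$w_C((\vc',0)) \leq n(n-1)^2 \leq n^3$.
\end{proof}

Branching on a fixed direction makes no progress, so we record that these
directions can be avoided.

\begin{corollary}
\label{cor:flat}
In Theorem~\ref{thm:flat}, one can choose $\vc \notin \Gamma(C)$.
\end{corollary}

\begin{proof}
We use induction on $n$. Take $\vc$ from the theorem. We may assume that it is
primitive and lies in $\Gamma(C)$. After a unimodular change of coordinates,
$C \subseteq \set{\vx : x_n = 0}$. As $C$ is non-empty and integer free,
$n \geq 2$. Apply the induction hypothesis to $C$ as a subset of $\R^{n-1}$, and
append a zero to the resulting direction.
\end{proof}

\section{Recompiling Branching Proofs}
\label{sec:main}

Throughout this section, fix $n,R \in \N$ and let
\[
q = 2n^3, \qquad N = 4qR = 8n^3R, \qquad G = \tfrac1q\Z^n \cap R\B_1^n .
\]
A disjunction $(\va,b)$ is \emph{small} if $\length{(\va,b)}_\infty < N^{n+2}$.
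In Step 1, we show that small disjunctions can imitate all others on $G$. In
Step 2, we show that they quickly refute any compact convex subset of $R\B_1^n$
that avoids $G$.

\subsection{Step 1: Matching a Disjunction on the Grid}

\begin{definition}[Equivalent Disjunctions]
Two disjunctions $(\va,b)$ and $(\va',b')$ are \emph{equivalent} if, for every
$\vx \in G$,
\[
\va\vx \leq b \iff \va'\vx \leq b'
\qquad\text{and}\qquad
\va\vx \geq b+1 \iff \va'\vx \geq b'+1 .
\]
\end{definition}

\begin{lemma}
\label{lem:round}
Every disjunction is equivalent to a small one.
\end{lemma}

\begin{proof}
Let $(\va,b)$ have least $\ell_\infty$ norm in its equivalence class, and suppose
that it is not small. Lemma~\ref{lem:dirichlet} with $m = n+1$ gives
$(\vg,h) \in \Z^n \times \Z$ and $t \in (0,1/N]$ such that
$\length{(\vg,h) - t(\va,b)}_\infty < 1/N$ and $(\va-\vg,\,b-h)$ is shorter than
$(\va,b)$. We reach a contradiction by showing that $(\va-\vg,\,b-h)$ is
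equivalent to $(\va,b)$.

Fix $\vx \in G$, and put $s = \va\vx - b$ and $d = \vg\vx - h$. We must check
that $s$ and $s-d$ lie in the same one of the intervals $(-\infty,0]$, $(0,1)$
and $[1,\infty)$. This is trivial if $d=0$. Otherwise $|d| \geq 1/q$, since
$d \in \frac1q\Z$, and therefore
\[
|d - ts| < \frac{R+1}{N} \leq \frac{1}{2q} \leq \frac{|d|}{2}.
\]
If $d > 0$, this gives $s > d/(2t) \geq Nd/2 \geq 2qd$, and so
$s > s-d > qd \geq 1$. If $d < 0$, the same computation with the signs reversed
gives $s < s-d < -1$.
\end{proof}

\subsection{Step 2: Refuting Sets that Avoid the Grid}

We first find a flat direction with small entries.

\begin{lemma}
\label{lem:direction}
Let $C \subseteq R\B_1^n$ be non-empty, compact, convex and disjoint from $G$.
Then some $\vc \in \Z^n \setminus \Gamma(C)$ satisfies $w_C(\vc) \leq 1/2$ and
$\length{\vc}_\infty < N^{n+1}$.
\end{lemma}

\begin{proof}
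Call $\vc \in \Z^n \setminus \Gamma(C)$ \emph{useful} if $w_C(\vc) \leq 1/2$. The
set $qC$ is integer free, so Corollary~\ref{cor:flat} gives an integer direction
outside $\Gamma(qC) \supseteq \Gamma(C)$ in which $C$ has width at most
$n^3/q = 1/2$. Thus useful vectors exist.

Let $\vc$ be a useful vector of least $\ell_\infty$ norm, and suppose that
$\length{\vc}_\infty \geq N^{n+1}$. Take $\vg$ and $t$ from
Lemma~\ref{lem:dirichlet}, applied to $\vc$ with $m=n$. If $\vg \in \Gamma(C)$,
then $\vc-\vg \notin \Gamma(C)$ and $w_C(\vc-\vg) = w_C(\vc)$, so $\vc-\vg$ is
useful. If $\vg \notin \Gamma(C)$, then $\vg$ is useful, because
\[
w_C(\vg) \leq t\,w_C(\vc) + w_C(\vg-t\vc) \leq \frac{1}{2N} + \frac{2R}{N}
\leq \frac12 .
\]
Both $\vg$ and $\vc-\vg$ are shorter than $\vc$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:repair}
Let $C \subseteq R\B_1^n$ be compact, convex and disjoint from $G$. Then $C$ has
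a branching proof of length at most $4\dim C + 5$ that uses only small
disjunctions.
\end{lemma}

\begin{proof}
We use induction on $\dim C$. If $C$ is empty, a single node suffices. Otherwise,
take $\vc$ from Lemma~\ref{lem:direction} and let
$\beta = \floor{\max_{\vx \in C}\vc\vx}$. Branch on $(\vc,\beta)$ at the root,
and on $(\vc,\beta-1)$ at its left child. These disjunctions are small, since
$|\beta|+1 \leq R\length{\vc}_\infty + 1 < N^{n+2}$.

Every $\vx \in C$ satisfies $\beta-\frac12 \leq \vc\vx < \beta+1$, so the
branches $\vc\vx \geq \beta+1$ and $\vc\vx \leq \beta-1$ are empty. The remaining
branch has relaxation $C' = \set{\vx \in C : \vc\vx = \beta}$. As
$\vc \notin \Gamma(C)$, the hyperplane $\vc\vx = \beta$ does not contain $C$, and
so $\dim C' < \dim C$. Attach at this branch the proof for $C'$ given by
induction. The resulting tree has at most $4 + (4\dim C' + 5) \leq 4\dim C + 5$
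nodes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Using Lemma~\ref{lem:round}, replace each disjunction of $\CT$ by an equivalent
small one. For a leaf $v$, let $K_v$ and $K'_v$ be its relaxations before and
after the replacement. Each new edge inequality holds at the same points of $G$
as the old one, so
\[
K'_v \cap G = K_v \cap G = \emptyset .
\]
Since $K'_v \subseteq R\B_1^n$ is compact and convex, Lemma~\ref{lem:repair}
gives a branching proof for it with at most $4n+5$ nodes and only small
disjunctions. Substituting this proof for $v$, at every leaf $v$, yields a
branching proof $\CT'$ for $K$ with $|\CT'| \leq (4n+5)|\CT|$.

Every edge of $\CT'$ has coefficients $(\va,b)$ or $(-\va,-b-1)$ for a small
disjunction $(\va,b)$. These are at most $N^{n+2} = (8n^3R)^{n+2}$ in absolute
value. As $N \leq (2nR)^3$, each coefficient takes $O(n\log_2(2nR))$ bits. There
are $O(n|\CT|)$ labels with $n+1$ coefficients each, and therefore
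$\inner{\CT'} = O(n^3\log_2(2nR)|\CT|)$. \qed

\end{document}
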